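\documentclass[12pt,twoside]{amsart}

\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\title[Extremal rays of foliations]
{Lengths of extremal rays for log canonical foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E30; Secondary 32M25}
\keywords{foliations, lengths of extremal rays, cone theorem, projective bundles}

\DeclareMathOperator{\NE}{\overline{NE}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mor}{Mor}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

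\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove the optimal length bound for the contractions in the minimal model program of a log canonical foliation, in any rank and dimension, and show that length greater than the rank characterizes projective bundles. The foliation need not be algebraically integrable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All varieties in this paper are complex. Our aim is to bound the length of an extremal ray, measured by the canonical class of a foliation, in terms of the rank $r$ of the foliation. Rational curves on foliated varieties were first constructed in \cite{Miyaoka87}, and \cite{LSJ} shows that the optimal constant in the resulting Bend-and-Break inequality is $r+1$. That inequality starts from curves along which the foliation is regular, whereas an extremal ray may be supported in the singular locus. Such rays have been treated for foliations of rank one \cite{BM16, CS25}, for foliations of corank one on threefolds \cite{Spicer20}, and for algebraically integrable foliations \cite{ACSS, CHLX}, in the last case with the bound $2\dim X$. For toric foliations, Fujino and Sato \cite{FS24, FS25} proved the sharp statement: the length is at most $r+1$, and it exceeds $r$ only for the relative tangent sheaf of a $\bP^r$-bundle.

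\medskip

Our main result shows that the statement of Fujino and Sato holds without a torus action. We place no restriction on the rank, on the dimension, or on the singularities of the underlying normal variety, and the leaves may be transcendental. A \emph{contraction} is a surjective morphism of normal projective varieties with connected fibers, and $\bP^r$-bundles are locally trivial in the \'etale topology.

\begin{thm}\label{thm:main}
Let $(\cF,\Delta)$ be a log canonical foliated pair of rank $r$ on a normal projective variety $X$. Let $\varphi\colon X\to Y$ be a contraction, not an isomorphism, such that $-(K_\cF+\Delta)$ is $\varphi$-ample. If $\varphi$ is birational, assume that the $\cO_Y$-algebra
\begin{equation}\label{eq:algebra}
\bigoplus_{m\geq 0}\varphi_*\cO_X\bigl(\lfloor m(K_\cF+\Delta)\rfloor\bigr)
\end{equation}
is finitely generated. Then exactly one of the following holds.
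\begin{enumerate}
\item $\varphi$ contracts a rational curve $C$ with $0<-(K_\cF+\Delta)\cdot C\leq r$.
\item $\varphi$ is a $\bP^r$-bundle, $\cF=T_{X/Y}$, and $\Delta$ restricts on every fiber to a divisor of degree less than $1$.
\end{enumerate}
In particular, $\varphi$ contracts a rational curve $C$ with $0<-(K_\cF+\Delta)\cdot C\leq r+1$.
\end{thm}

The hypothesis on \eqref{eq:algebra} holds for an extremal divisorial contraction between $\bQ$-factorial varieties, and for a small contraction it says that the flip exists. Thus Theorem \ref{thm:main} applies to every step of a $(K_\cF+\Delta)$-minimal model program, for instance to the steps constructed in \cite{LMX} for algebraically integrable foliations on klt varieties. By \cite{BCHM} the hypothesis also holds whenever $X$ is of Fano type over $Y$. This gives the cone theorem, with the optimal bound, for all log canonical foliations on a large class of varieties.

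\begin{cor}\label{cor:cone}
Let $X$ be a normal projective variety. Assume either that $X$ is a Mori dream space, or that there is a $\bQ$-divisor $\Gamma$ such that $(X,\Gamma)$ is klt and $-(K_X+\Gamma)$ is nef. Let $(\cF,\Delta)$ be a log canonical foliated pair of rank $r$ on $X$. Then there are countably many rational curves $C_i$ with $0<-(K_\cF+\Delta)\cdot C_i\leq r+1$ such that
\[
\NE(X)=\NE(X)_{K_\cF+\Delta\geq 0}+\sum_i\bR_{\geq 0}[C_i],
\]
and the rays $\bR_{\geq0}[C_i]$ are discrete in the half-space $K_\cF+\Delta<0$. If a $(K_\cF+\Delta)$-negative extremal ray is not spanned by a rational curve $C$ with $-(K_\cF+\Delta)\cdot C\leq r$, then it is contracted by a $\bP^r$-bundle $X\to Y$ and $\cF=T_{X/Y}$.
\end{cor}

\begin{cor}\label{cor:fujita}
In the setting of Corollary \ref{cor:cone}, let $A$ be an ample Cartier divisor. Then $K_\cF+\Delta+(r+1)A$ is nef. If $K_\cF+\Delta+rA$ is not nef, then $\cF$ is the relative tangent sheaf of a $\bP^r$-bundle on whose fibers $A$ has degree one.
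\end{cor}

\begin{rem}
The bound $r$ for birational contractions is attained. Blow up a point of $\bP^r\times\bP^1$ and take the foliation induced by the semistable fibration over $\bP^1$. A line in the exceptional divisor has $-K_\cF$-degree $r$.

Log canonicity cannot be omitted. Let $S\to S'$ contract a smooth curve $E$ of positive genus on a smooth projective surface. On $X=\bP^1\times S$ take $\cF=T_{X/S}$ and $\Delta=\bP^1\times E$. Then $X\to\bP^1\times S'$ satisfies the other hypotheses of Theorem \ref{thm:main} and contracts no rational curve.
\end{rem}

\begin{rem}
We do not prove the cone theorem for log canonical foliations on an arbitrary variety. For a ray whose supporting divisor is not big, our argument needs no extra hypothesis. When the supporting divisor is big, it needs the contraction and the finite generation of \eqref{eq:algebra}.
\end{rem}

The proof has three parts. When the negative curves cover $X$, the results of Campana and P\u aun \cite{CP19} reduce the problem to an algebraic subvariety tangent to $\cF$. There we use the length bound and the characterization of projective space from \cite{FJLR}, which rest on the optimal Bend-and-Break theorem of \cite{JLR}. When $\varphi$ is birational, we pass to the graph of the flip and find a divisor on which the negative curves do cover. For this we need the adjunction of Cascini and Spicer \cite{CS25} in a form that holds on any normal variety, together with Bott's partial connection \cite{Bott72}. Finally, when the length exceeds $r$, we show that the leaves cannot degenerate. For Mori contractions of manifolds the corresponding statement is due to H\"oring and Novelli \cite{HN13}.

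Section \ref{sec:tools} contains the results on covering curves and on adjunction. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:proof}.

\section{Rational curves and adjunction for foliations}\label{sec:tools}

We use the terminology of \cite{KM98} for pairs.

\begin{defn}
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\cF\subset T_X$ closed under the Lie bracket. Its canonical class is given by $\cO_X(K_\cF)\simeq(\det\cF)^*$. For a prime divisor $E$ we put $\epsilon(E)=0$ if $\cF$ is tangent to $E$ at its general point, and $\epsilon(E)=1$ otherwise.

A \emph{foliated pair} $(\cF,\Delta)$ consists of a foliation and an effective $\bQ$-divisor such that $K_\cF+\Delta$ is $\bQ$-Cartier. For a proper birational morphism $p\colon Z\to X$ with $Z$ normal, let $\cF_Z$ be the induced foliation and write
\[
K_{\cF_Z}+\Delta_Z=p^*(K_\cF+\Delta),\qquad p_*\Delta_Z=\Delta .
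\]
The pair is \emph{log canonical} if $\mult_E\Delta_Z\leq\epsilon(E)$ for every such $p$ and every prime divisor $E\subset Z$.
\end{defn}

Besides standard facts from the minimal model program, we use the following two theorems.

\begin{thm}[{\cite[Corollaries 1.2 and 2.3]{FJLR}}]\label{thm:FJLR}
Let $F$ be a projective variety of dimension $s$ with log canonical singularities and let $R$ be a $K_F$-negative extremal ray. Then $R$ is spanned by a rational curve $C$ with $-K_F\cdot C\leq s+1$. If $-K_F\cdot C>s$ for every rational curve with class in $R$, then $F\simeq\bP^s$.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 3.4]{CP19}, \cite[Proposition 4.1]{Druel17}}]\label{thm:CP}
Let $\cA$ be a foliation on a smooth projective variety $U$.
\begin{enumerate}
\item If all Harder--Narasimhan slopes of $\cA$ with respect to some movable curve class are positive, then $\cA$ is algebraically integrable.
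\item Suppose that $\cA$ is induced by a contraction with general fiber $F$. Let $\Xi$ be an effective $\bQ$-divisor on $U$ such that $(F,\Xi|_F)$ is log canonical and $K_F+\Xi|_F$ is pseudo-effective. Then $K_\cA+\Xi$ is pseudo-effective.
\end{enumerate}
\end{thm}

We have no control over the singularities of the leaves, so we need a version of Theorem \ref{thm:FJLR} for arbitrary normal varieties.

\begin{lem}\label{lem:P}
Let $F$ be a normal projective variety of dimension $s\geq1$, let $\pi\colon\widetilde F\to F$ be a resolution, and let $M$ be an ample $\bR$-divisor on $F$. Suppose that $K_{\widetilde F}+t\pi^*M$ is not pseudo-effective for any $t<1$. Then $F$ contains a rational curve $C$ with $M\cdot C\leq s+1$. If $M\cdot C>s$ for every rational curve $C\subset F$, then $F\simeq\bP^s$.

The hypothesis holds if $M\equiv-(K_F+D)$ for an effective $\bQ$-divisor $D$ such that $K_F+D$ is $\bQ$-Cartier.
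\end{lem}

\begin{proof}
By \cite{BCHM} there is a projective birational morphism $\mu\colon F'\to F$ such that $F'$ is $\bQ$-factorial and terminal and $K_{F'}$ is $\mu$-nef. Since $F'$ is terminal, $K_{F'}+t\mu^*M$ is not pseudo-effective for $t<1$.

Let $R$ be a $K_{F'}$-negative extremal ray, spanned by a rational curve $C_R$ with $-K_{F'}\cdot C_R\leq s+1$. This curve is not contracted by $\mu$, so we may put
\[
\lambda(R)=\frac{-K_{F'}\cdot C_R}{M\cdot\mu_*C_R}.
\]
By the cone theorem, $\sup_R\lambda(R)\geq1$. If $\lambda(R)\geq\frac12$, then $M\cdot\mu_*C_R\leq2(s+1)$, so the numerator and the denominator take only finitely many values. Hence some ray $R$ has $\lambda(R)\geq1$, and every curve $C$ with class in this ray satisfies $M\cdot\mu(C)\leq-K_{F'}\cdot C$. Taking $C=C_R$ proves the first assertion. Under the additional assumption Theorem \ref{thm:FJLR} gives $F'\simeq\bP^s$, and then $\mu$ is an isomorphism.

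For the last statement, intersect $K_{\widetilde F}+t\pi^*M$ with $(\pi^*M)^{s-1}$.
\end{proof}

The next result treats negative curves that cover the variety. We pass to the positive part of the foliation as in \cite{Miyaoka87, CP19}.

\begin{prop}\label{prop:cover}
Let $(\cG,D)$ be a foliated pair of rank $s$ on a normal projective variety $V$ of dimension $d\geq1$. Let $H$ be a nef $\bR$-divisor which is not big, and suppose that $A=H-(K_\cG+D)$ is ample. Then $s\geq1$, and there is a rational curve $C$ with $H\cdot C=0$ and $A\cdot C\leq s+1$.

Suppose moreover that $A\cdot C>s$ for every rational curve $C$ with $H\cdot C=0$. Then there are a birational contraction $e\colon U\to V$ and a contraction $f\colon U\to B$ inducing $\cG_U$, whose general fiber $F$ has the following properties.
\begin{enumerate}
\item $F\simeq\bP^s$, the map $e|_F$ is finite, and $e^*H|_F\equiv0$.
\item No $e$-exceptional divisor meets $F$, and $(e^{-1}_*D)|_F$ has degree less than $1$.
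\end{enumerate}
In particular, given a closed subset $\Sigma\subset V$ of codimension at least $2$, the image of a general line in a general fiber is disjoint from $\Sigma\cup\lfloor D\rfloor$.
\end{prop}

\begin{proof}
Curves with $A\cdot C\leq2(s+1)$ lie in finitely many numerical classes. Thus we can choose $k\gg0$ and $t\in(\frac12,1)$ close to $1$ so that the ample divisor $M=t(A+kH)$ satisfies, for every curve $C$,
\begin{equation}\label{eq:M}
M\cdot C\leq s+1\quad\Longrightarrow\quad H\cdot C=0\ \text{ and }\ A\cdot C\leq\lceil M\cdot C\rceil .
\end{equation}
We have $K_\cG+D+M=(1+tk)H-(1-t)A$. Let $\nu<d$ be the numerical dimension of $H$. The intersection of this divisor with $(H+\delta A)^{d-1}$ is
\[
-(1-t)\binom{d-1}{\nu}(H^\nu\cdot A^{d-\nu})\,\delta^{d-1-\nu}+O(\delta^{d-\nu}),
\]
which is negative for small $\delta>0$. So $(K_\cG+D+M)\cdot\Lambda^{d-1}<0$ for some ample Cartier divisor $\Lambda$.

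Let $\cA\subset\cG$ be the part of the Harder--Narasimhan filtration with positive $\Lambda$-slopes. It is nonzero, so $s\geq1$, and
\begin{equation}\label{eq:neg}
(K_\cA+D+M)\cdot\Lambda^{d-1}<0 .
\end{equation}
The map $\bigwedge^2\cA\to\cG/\cA$ induced by the bracket vanishes for slope reasons. Hence $\cA$ is a foliation, and it is algebraically integrable by Theorem \ref{thm:CP}(1), applied on a resolution. Let $f\colon U\to B$ be the normalization of its family of leaves in the Chow variety (see \cite[Lemma 3.2]{AD13}). The evaluation $e\colon U\to V$ is birational and is finite on the fibers of $f$. Let $F$ be a general fiber of $f$. Let $\widetilde U\to U$ be a resolution which is an isomorphism over the smooth locus, with general fiber $\widetilde F$ and induced map $\tilde e\colon\widetilde U\to V$.

We claim the following.
\begin{itemize}
\item[$(*)$] If $\Xi\geq0$ is a $\bQ$-divisor on $\widetilde U$ such that $\tilde e_*\Xi\leq D$ and $(\widetilde F,\Xi|_{\widetilde F})$ is log canonical, then $K_{\widetilde F}+(\Xi+\tilde e^*M)|_{\widetilde F}$ is not pseudo-effective.
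\end{itemize}
Suppose otherwise. Choose an ample $\bQ$-divisor $M'$ such that $M'-M$ is ample and \eqref{eq:neg} still holds for $M'$. We take $M'$ effective and general in its $\bQ$-linear equivalence class, so that $\Xi+\tilde e^*M'$ is log canonical on the general fiber. By Theorem \ref{thm:CP}(2), $K_{\cA_{\widetilde U}}+\Xi+\tilde e^*M'$ is pseudo-effective. Intersecting with $(\tilde e^*\Lambda)^{d-1}$ contradicts the choice of $M'$.

By $(*)$ with $\Xi=0$, Lemma \ref{lem:P} applies to $F$ and $e^*M|_F$. It gives a rational curve $C\subset V$ with $M\cdot C\leq\dim F+1\leq s+1$, and the first assertion follows from \eqref{eq:M}.

Under the additional assumption, \eqref{eq:M} shows that every rational curve on $V$ has $M$-degree greater than $s$. Therefore $\dim F=s$, so $\cA=\cG$, and $F\simeq\bP^s$ by Lemma \ref{lem:P}. A line $\ell\subset F$ satisfies $s<e^*M\cdot\ell\leq s+1$, and hence $e^*H\cdot\ell=0$. This proves (1). Note that now $\widetilde F=F$.

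Let $\Xi_0$ be the sum of $\tilde e^{-1}_*D$ and of all $\tilde e$-exceptional prime divisors, and let $\delta_0$ be its degree on $F$. Suppose that $\delta_0\geq1$, and put $\Xi=\Xi_0/\delta_0$. Then $\Xi|_F$ has degree $1$. It has multiplicity at most $1$ at every point, so $(F,\Xi|_F)$ is log canonical. But $K_F+(\Xi+\tilde e^*M)|_F$ has degree $-s+e^*M\cdot\ell>0$, contradicting $(*)$. Thus $\delta_0<1$, which proves (2).

By (2), the set $e^{-1}(\Sigma\cup\lfloor D\rfloor)$ contains no divisor dominating $B$. It therefore meets a general fiber in codimension at least $2$, and a general line avoids it.
\end{proof}

We now turn to adjunction. Part (1) below is a variant of the adjunction formula of \cite{CS25}. We include a proof because in our application neither $E$ nor $K_\cF$ need be $\bQ$-Cartier, and because we need part (2).

\begin{prop}\label{prop:adj}
Let $(\cF,\Theta)$ be a foliated pair of rank $r$ on a normal projective variety $Z$. Let $N$ be an effective $\bQ$-Cartier $\bQ$-divisor and let $E$ be a component of $N$, with normalization $V$. Assume that $\mult_G\Theta\geq\epsilon(G)$ for every component $G$ of $N$, with equality for $G=E$.
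\begin{enumerate}
\item There is a foliated pair $(\cG,D)$ of rank $r-\epsilon(E)$ on $V$ such that
\[
K_\cG+D\sim_\bQ(K_\cF+\Theta)|_V .
\]
\item If $\epsilon(E)=0$, then there is a closed subset $\Sigma\subset V$ of codimension at least $2$, containing the singular loci of $V$ and $\cG$, such that $N\cdot C=0$ for every complete curve $C\subset V\setminus(\Sigma\cup\lfloor D\rfloor)$ tangent to $\cG$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $N$ is Cartier. Throughout the proof we are free to delete closed subsets of codimension at least $3$ from $Z$.

\emph{Step 1: a dlt model in codimension two.} Take a log resolution of $(Z,N)$. Over each of the finitely many codimension two points where it is not an isomorphism, run the surface minimal model program \cite{Tanaka18} for the reduced boundary formed by the exceptional divisors and the strict transform of $N$. After spreading out and shrinking $Z$, we obtain a projective birational morphism $\mu\colon Z'\to Z$ whose exceptional divisors have images of codimension two, with the following property. If $S$ is the reduced sum of the exceptional divisors and the strict transform of $N$, then $(Z',S)$ is dlt and $K_{Z'}+S$ is $\mu$-nef.

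In particular, the strict transform $E'$ of $E$ is normal. By the classification of dlt surface pairs we may also assume that, near $S$, the pair $(Z',S)$ is locally the quotient of a simple normal crossing pair by a cyclic group acting freely in codimension one. We regard it there as an orbifold.

Put $\cF'=\cF_{Z'}$ and $S^{\epsilon}=\sum_{G\subset S}\epsilon(G)G$. Restriction of forms to the leaves defines a map
\[
\eta\colon\Omega^{[r]}_{Z'}(\log S)\longrightarrow\cO_{Z'}(K_{\cF'}+S^\epsilon)
\]
which is surjective at the general point of every component $G$ of $S$. To see this, choose coordinates at such a point in which $\cF'$ is spanned by $\partial_{x_1},\dots,\partial_{x_r}$, and $G$ is $\{x_1=0\}$ if $\epsilon(G)=1$ and $\{x_{r+1}=0\}$ if $\epsilon(G)=0$.

\emph{Step 2: the crepant boundary.} Write $K_{\cF'}+\Theta'=\mu^*(K_\cF+\Theta)$. We claim that
\begin{equation}\label{eq:crepant}
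\Theta'\geq S^\epsilon .
\end{equation}
Let $G$ be an exceptional divisor and let $C$ be a component of a general fiber of $G\to\mu(G)$, viewed as a smooth orbifold curve. By the residue sequence of $G$ and the conormal sequence of $C\subset G$, the orbifold bundle $\Omega^1_{Z'}(\log S)|_C$ is an iterated extension of trivial bundles and of one line bundle, the logarithmic cotangent bundle of $C$. This line bundle has degree $(K_{Z'}+S)\cdot C\geq0$. Hence $\Omega^r_{Z'}(\log S)|_C$ is nef. Since $\eta|_C\neq0$, we get $(K_{\cF'}+S^\epsilon)\cdot C\geq0$, that is, $(\Theta'-S^\epsilon)\cdot C\leq0$. By assumption $\mu_*(\Theta'-S^\epsilon)$ is effective. The negativity lemma, applied over the codimension two points of $Z$, now gives \eqref{eq:crepant}.

Choose $m>0$ such that $m\Theta$ is integral and $m(K_\cF+\Theta)$ is Cartier, and put $\mathcal L=\cO_{Z'}(m(K_{\cF'}+\Theta'))$. By \eqref{eq:crepant},
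\begin{equation}\label{eq:regular}
\eta(\omega)^{\otimes m}\text{ is a regular section of }\mathcal L\text{ for every local section }\omega\text{ of }\Omega^{[r]}_{Z'}(\log S).
\end{equation}

\emph{Step 3: proof of (1).} Let $\cG$ be the foliation on $V$ given generically by $\cF\cap T_E$. It has rank $s=r-\epsilon(E)$. At the general point of $E$, restriction of forms (if $\epsilon(E)=0$) or the residue (if $\epsilon(E)=1$) identifies $\cO(K_\cF+\epsilon(E)E)|_E$ with $\cO(K_\cG)$. Since $\mult_E\Theta=\epsilon(E)$, there is a unique $\bQ$-divisor $D$ on $V$ for which the $m$-th power of this identification extends to an isomorphism
\[
\cO_Z(m(K_\cF+\Theta))|_V\simeq\cO_V(mK_\cG+mD).
\]
We must show that $D$ is effective.

Let $Q\subset V$ be a prime divisor. The map $E'\to V$ is an isomorphism over the generic point of $Q$, so we view $Q$ as a divisor on $E'$. Choose functions $z_i\in\cO_{Z',Q}$ which restrict to \'etale coordinates on $E'$, and a local equation $g$ of $\mu^*N$. We write $d_\cG$ for the differential along $\cG$. The forms $d_\cG z_i$ generate $\cG^*$ at the generic point of $Q$, so some wedge product $d_\cG z_I$ with $|I|=s$ generates $\cO(K_\cG)$ there. Put
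\[
\omega=dz_I\ \text{ if }\epsilon(E)=0,\qquad \omega=\frac{dg}{g}\wedge dz_I\ \text{ if }\epsilon(E)=1 .
\]
Then $\eta(\omega)|_{E'}$ corresponds to a nonzero constant multiple of $d_\cG z_I$. By \eqref{eq:regular}, $\mult_QD\geq0$.

\emph{Step 4: proof of (2).} Suppose that $\epsilon(E)=0$, and let $g_a$ be local equations of $N$. The restriction of $dg_a/g_a$ to $\cF$ has no pole along $E$, so it defines a rational section $\theta_a$ of $\cG^*$. These are the forms of Bott's partial connection, and they satisfy
\[
\theta_a-\theta_b=d_\cG\log\bigl((g_a/g_b)|_V\bigr).
\]
Let $Q$ be a prime divisor with $\mult_QD<1$ over the domain of $g_a$. Apply \eqref{eq:regular} to $\frac{dg_a}{g_a}\wedge dz_J$ with $|J|=r-1$. It shows that the section $\theta_a\wedge d_\cG z_J$ of $\cO(K_\cG)$ has order at least $-\mult_QD>-1$ along $Q$, and is therefore regular. As this holds for every $J$, the form $\theta_a$ is regular along $Q$.

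Let $\Sigma$ be the union of the singular loci of $V$ and $\cG$ and the preimage of the set deleted from $Z$. If $C$ is as in (2), the $\theta_a$ pull back to regular $1$-forms on the normalization of $C$. They define a connection on the pullback of $\cO_Z(N)$, which therefore has degree zero.
\end{proof}

\section{A characterization of projective bundles}\label{sec:proof}

We begin with contractions of fiber type, where a nef supporting divisor is enough. We then use Proposition \ref{prop:adj} to treat birational contractions. Throughout this section $(\cF,\Delta)$ is a log canonical foliated pair of rank $r$ on a normal projective variety $X$, and
\[
L=K_\cF+\Delta .
\]

\subsection{Contractions of fiber type}

In this subsection we assume that $H$ is a nef $\bR$-divisor which is not big, that $A=H-L$ is ample, and that
\begin{equation}\label{eq:long}
A\cdot C>r\quad\text{for every rational curve $C$ with }H\cdot C=0 .
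\end{equation}
Let $e\colon U\to X$ and $f\colon U\to B$ be given by Proposition \ref{prop:cover}. There is a smooth dense open subset $B^\circ\subset B$ over which $f$ is a $\bP^r$-bundle, $e$ is finite on the fibers, $e^{-1}_*\Delta$ contains no fiber, and
\begin{equation}\label{eq:generic}
K_{U/B}+e^{-1}_*\Delta=e^*L .
\end{equation}
On these fibers $e^*H$ is numerically trivial, and $e^*A$ has degree $a$ with $r<a\leq r+1$.

\begin{lem}\label{lem:limit}
Let $(T,0)$ be a smooth pointed curve and let $T\setminus\{0\}\to B^\circ$ be a morphism. After shrinking $T$ and making a finite base change, the pullback of $U$ extends to a $\bP^r$-bundle $W\to T$, and its map to $X$ extends to $W$.
\end{lem}

\begin{proof}
The pullback of $U$ is finite over $X\times(T\setminus\{0\})$. Let $W$ be the normalization, in its function field, of the closure of its image in $X\times T$. The map $h\colon W\to X$ is finite on the fibers over $T$. After a finite base change we may assume that the central fiber $W_0$ is reduced. Since $h^*H$ is nef and $h^*H\cdot(h^*A)^{r-1}\cdot W_0=0$, the divisor $h^*H$ is numerically trivial on $W_0$.

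Shrink $T$ so that $K_T$ and the point $0$ are principal. By \eqref{eq:generic} we can write $K_W+\Delta_W\sim_\bQ h^*L$, where $\Delta_W$ is effective away from $W_0$. After adding a rational multiple of $W_0$, we may assume that the smallest coefficient of $\Delta_W$ along a component of $W_0$ equals $1$. Let $G$ be a component with this coefficient and let $G^\nu$ be its normalization. Adjunction gives an effective divisor $\Diff$ on $G^\nu$ with
\[
-(K_{G^\nu}+\Diff)\equiv h^*A|_{G^\nu}.
\]
By \eqref{eq:long} and Lemma \ref{lem:P}, we have $G^\nu\simeq\bP^r$ and $\deg\Diff<1$. In particular $(G^\nu,\Diff)$ is klt. By inversion of adjunction \cite[Theorem 4.9]{Kollar13}, the pair $(W,\Delta_W)$ is plt near $G$. Hence $G$ is normal and does not meet the other components of $W_0$, all of which have coefficient at least $1$. As $W_0$ is connected, $W_0=G\simeq\bP^r$. Thus $W\to T$ is a $\bP^r$-bundle.
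\end{proof}

We use Lemma \ref{lem:limit} to construct a complete family of leaves, and then show that this family is $X$ itself. The last step is an instance of the principle that a relative log anticanonical divisor cannot be nef and big; compare \cite[Section 5]{AD13}.

\begin{thm}\label{thm:bundle}
Under the assumptions of this subsection, there is a $\bP^r$-bundle $X\to B'$ over a normal projective variety which contracts exactly the curves $C$ with $H\cdot C=0$. Moreover $\cF=T_{X/B'}$, and $\Delta$ restricts on every fiber to a divisor of degree less than $1$.
\end{thm}

\begin{proof}
\emph{Step 1: a complete family.} Consider the maps $\bP^r\simeq f^{-1}(b)\to X$ for $b\in B^\circ$ and all choices of the isomorphism. Let $\cM$ be the normalization of the closure of this set in $\Mor(\bP^r,X)$. The group $\mathrm{PGL}_{r+1}$ acts on $\cM$. Every point of $\cM$ gives a finite map $g\colon\bP^r\to X$ such that $g^*H\equiv0$ and $g^*A$ has degree $a$.

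The stabilizer of $g$ is finite because $g$ is finite. If it contained an element $\tau\neq1$, then $\tau$ would be diagonalizable, so it would preserve some line $\ell$ and act nontrivially on it. Then $\ell\to g(\ell)$ would have degree at least $2$, and
\[
A\cdot g(\ell)\leq\frac{r+1}{2}\leq r ,
\]
contrary to \eqref{eq:long}. So all stabilizers are trivial.

Embed $X\subset\bP^k$. For a linear projection $\lambda\colon\bP^k\dashrightarrow\bP^r$, let $\cM_\lambda\subset\cM$ be the locus of maps whose image misses the center of $\lambda$. It is the nonvanishing locus of the resultant of $\lambda\circ g$, which is an $\mathrm{SL}_{r+1}$-invariant form in the coefficients of $g$. The $\cM_\lambda$ are invariant affine open sets, and they cover $\cM$. By geometric invariant theory and Luna's slice theorem, $\cM$ is a principal $\mathrm{PGL}_{r+1}$-bundle over a normal quasi-projective variety $B'$, and the image of each $\cM_\lambda$ in $B'$ is affine.

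Let $P\to B'$ be the associated $\bP^r$-bundle and let $u\colon P\to X$ be the evaluation map. Since $e$ is birational, this family agrees with $U\to B$ over dense open subsets of the bases. In particular $u$ is birational and $\cF_P=T_{P/B'}$. By Lemma \ref{lem:limit} and the valuative criterion, $B'$ is projective.

\emph{Step 2: horizontal curves.} Let $\sigma\subset P$ be a curve not contained in a fiber, with normalization $S$, and let $P_S=P\times_{B'}S$. Then $u(P_S)$ has dimension $r+1$. Otherwise it would miss the center of some $\lambda$, and the image of $S$ would be a complete curve in an affine open subset of $B'$.

Write $P_S=\bP(\mathcal E)$, let $\mathfrak f$ be the class of a fiber, and put $\xi=-K_{P_S/S}/(r+1)$, so that $\xi^{r+1}=0$. We have
\begin{equation}\label{eq:class}
u^*A\equiv a\xi+b\,\mathfrak f\qquad\text{with }b>0,
\end{equation}
where the inequality holds because $u^*A$ is nef and big on $P_S$.

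\emph{Step 3: the boundary.} Write $K_{P/B'}+\Delta_P=u^*L$. The divisor $\Delta_P$ is $\bQ$-Cartier. A curve $\sigma$ contracted by $u$ is not contained in a fiber, and \eqref{eq:class} shows that $K_{P/B'}\cdot\sigma>0$. Thus $-\Delta_P$ is $u$-nef. Since $u_*\Delta_P=\Delta$, the negativity lemma shows that $\Delta_P$ is effective.

Suppose that $\Delta_P$ contains the fiber over a point $y\in B'$. Choose a birational contraction $B''\to B'$ with a prime divisor lying over $y$. Its preimage in $P\times_{B'}B''$ is a prime divisor with $\epsilon=0$. Since the relative canonical class commutes with base change, this divisor has positive coefficient in the crepant boundary. This contradicts log canonicity. So $\Delta_P$ contains no fiber. Its degree on the fibers is $\delta=r+1-a<1$.

\emph{Step 4: conclusion.} Suppose that a curve $\sigma$ as in Step 2 satisfies $u^*H\cdot\sigma=0$. Then $u^*H\equiv0$ on $P_S$. By Step 3 the pullback of $\Delta_P$ to $P_S$ is an effective divisor, and its class is
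\[
(r+1)\xi-u^*A\equiv\delta\xi-b\,\mathfrak f .
\]
Put $\alpha=\mu_{\max}(\mathcal E)-\mu(\mathcal E)$ and $\beta=\mu(\mathcal E)-\mu_{\min}(\mathcal E)$. Since $\mathcal E$ has rank $r+1$, we have $\alpha\leq r\beta$. The nef cone of $P_S$ is spanned by $\mathfrak f$ and $\xi+\beta\mathfrak f$, and the pseudo-effective cone is spanned by $\mathfrak f$ and $\xi-\alpha\mathfrak f$. Therefore
\[
a\beta\leq b\leq\delta\alpha\leq r\beta .
\]
As $a>r$, this forces $\beta=0$ and $b=0$, contradicting \eqref{eq:class}.

Hence the curves of $P$ on which $u^*H$ vanishes are exactly those contained in fibers. In particular $u$ contracts no curve. It is finite and birational, so it is an isomorphism.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (2) the lines in the fibers have $(-L)$-degree in $(r,r+1]$. So the two cases exclude each other, and the last statement follows from the dichotomy. We assume that (1) fails and prove (2). Choose an ample divisor $H_Y$ on $Y$ such that $A_X=\varphi^*H_Y-L$ is ample.

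If $\dim Y<\dim X$, then Theorem \ref{thm:bundle} applies with $H=\varphi^*H_Y$. The resulting bundle contracts the same curves as $\varphi$, so it coincides with $\varphi$, and (2) holds.

Suppose now that $\varphi$ is birational. We will reach a contradiction. Since $-L$ is $\varphi$-nef, the negativity lemma gives $\varphi_*\cO_X(mL)=\cO_Y(m\varphi_*L)$ for sufficiently divisible $m$. By the finite generation of \eqref{eq:algebra} and \cite[Lemma 6.2]{KM98}, there is a small birational contraction $\varphi^+\colon X^+\to Y$, possibly an isomorphism, such that the strict transform $L^+$ of $\varphi_*L$ is $\bQ$-Cartier and $\varphi^+$-ample. Let $Z$ be the normalization of the graph of $X\dashrightarrow X^+$, with projections $p\colon Z\to X$ and $q\colon Z\to X^+$, and put
\[
N=p^*L-q^*L^+ .
\]
This divisor is exceptional over $Y$. As $\varphi^+$ is small, it is $q$-exceptional. Since $(p,q)$ is finite, $-N$ is ample over $Y$. By the negativity lemma $N$ is effective, and its support contains every curve contracted by $Z\to Y$. In particular $N\neq0$, and every $p$-exceptional divisor is a component of $N$.

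Write $K_{\cF_Z}+\Delta_Z=p^*L$ and put
\[
c=\max_G\frac{\epsilon(G)-\mult_G\Delta_Z}{\mult_GN},
\]
where $G$ runs over the components of $N$. Log canonicity gives $c\geq0$. Let $E$ be a component attaining the maximum, and let $\Theta=\Delta_Z+cN$. Then $\mult_G\Theta\geq\epsilon(G)$ for every component $G$ of $N$, with equality for $E$. Away from $N$ the divisor $\Theta$ is the strict transform of $\Delta$, so $\Theta$ is effective. Proposition \ref{prop:adj} gives a foliated pair $(\cG,D)$ of rank $s=r-\epsilon(E)$ on the normalization $V$ of $E$ such that
\[
K_\cG+D\sim_\bQ\bigl((1+c)p^*L-c\,q^*L^+\bigr)|_V .
\]

Choose an ample divisor $A^+$ on $X^+$ such that
\[
H^+=A^+-cL^++(1+c)(\varphi^+)^*H_Y
\]
is ample, and put $H=q^*H^+|_V$. Then $H$ is nef, and it is not big because $E$ is $q$-exceptional. Moreover
\[
A:=H-(K_\cG+D)\sim_\bQ\bigl(q^*A^++(1+c)p^*A_X\bigr)|_V
\]
is ample. Let $C\subset V$ be a rational curve with $H\cdot C=0$. It is contracted by $q$, so $p(C)$ is a rational curve contracted by $\varphi$. Since (1) fails,
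\[
A\cdot C=-(1+c)\,p^*L\cdot C\geq-L\cdot p(C)>r .
\]
By Proposition \ref{prop:cover} one such curve has $A\cdot C\leq s+1$. Hence $s=r$ and $\epsilon(E)=0$, and the second part of Proposition \ref{prop:cover} applies.

Take $\Sigma$ as in Proposition \ref{prop:adj}(2). The image of a general line in a general leaf is a complete curve $C\subset V\setminus(\Sigma\cup\lfloor D\rfloor)$ which is tangent to $\cG$ and satisfies $H\cdot C=0$. By Proposition \ref{prop:adj}(2) we have $N\cdot C=0$. On the other hand $C$ is contracted by $q$, so
\[
N\cdot C=p^*L\cdot C<0 .
\]
This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cone}]
First let $R$ be an $L$-negative ray which is exposed, so that $R=\NE(X)\cap H^\perp$ for a nef $\bR$-divisor $H$. After rescaling $H$, Kleiman's criterion shows that $H-L$ is ample. We claim that either $R$ is spanned by a rational curve of $(-L)$-degree at most $r$, or $R$ is contracted by a $\bP^r$-bundle as in Theorem \ref{thm:main}(2). If $H$ is not big, this is Theorem \ref{thm:bundle}.

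If $H$ is big, there is an effective $\bQ$-Cartier divisor $E$ with $E\cdot R<0$. If $X$ is a Mori dream space, then $R$ has a contraction $\varphi\colon X\to Y$, and \eqref{eq:algebra} is finitely generated because the Cox ring is. In the other case, $(X,\Gamma+tE)$ is klt for small rational $t>0$ and $R$ is $(K_X+\Gamma+tE)$-negative, so again $R$ has a contraction $\varphi\colon X\to Y$. For small rational $t'>0$ the divisor $t'L-(K_X+\Gamma+tE)$ is $\varphi$-ample. Hence $t'L$ is $\bQ$-linearly equivalent over $Y$ to the log canonical divisor of a klt pair, and \eqref{eq:algebra} is finitely generated by \cite{BCHM}. In both cases $\varphi$ is birational since $E\cdot R<0$, and the claim follows from Theorem \ref{thm:main}.

Now let $C_i$ represent all numerical classes of rational curves with $0<-L\cdot C_i\leq r+1$. For any ample $\bQ$-divisor $A$, the curves with $(L+A)\cdot C_i<0$ satisfy $A\cdot C_i<r+1$, so there are finitely many of them. Thus the rays $\bR_{\geq0}[C_i]$ are discrete in the half-space $L<0$. As in the proof of \cite[Theorem 1.24]{KM98}, it follows that the cone
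\[
\NE(X)_{L\geq0}+\sum_i\bR_{\geq0}[C_i]
\]
is closed. By the claim it contains every exposed ray of $\NE(X)$, so it equals $\NE(X)$ by Straszewicz's theorem. In particular $\NE(X)$ is locally polyhedral in the half-space $L<0$. Every $L$-negative extremal ray is therefore exposed, and the last assertion follows from the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fujita}]
The divisor $L+(r+1)A$ is nonnegative on each $C_i$ and on $\NE(X)_{L\geq0}$, so it is nef. If $L+rA$ is not nef, it is negative on an extremal ray $R$. Every curve $C$ with class in $R$ satisfies $-L\cdot C>rA\cdot C\geq r$. By Corollary \ref{cor:cone}, $R$ is contracted by a $\bP^r$-bundle with relative tangent sheaf $\cF$. A line $\ell$ in a fiber satisfies $rA\cdot\ell<r+1$, and so $A\cdot\ell=1$.
\end{proof}

\end{document}
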